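\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ci}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mdet}{Mdet}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{main}{Main Result}

\begin{document}
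\title[Quaternionic determinantal representations]{Quaternionic determinantal representations and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al Ahmadieh and Vinzant proved that a real multiaffine polynomial has a definite Hermitian determinantal representation exactly when its Rayleigh differences are sums of two squares. They conjectured that any number of squares suffices for some power of the polynomial to have a definite representation. We extend their theorem to the quaternions and determine the largest number of squares for which the conjecture holds for multiaffine polynomials. A real multiaffine polynomial is a Moore determinant if and only if its Rayleigh differences are sums of four squares satisfying an explicit sign condition. This characterizes the principal minors of quaternionic Hermitian matrices. It also proves the conjecture for sums of three squares, and for polynomials in at most four variables. Both bounds are sharp: we give a counterexample with four squares and a counterexample in five variables.
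\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The principal minors $A_S$ of an $n\times n$ Hermitian matrix $A$ are the coefficients of
\[
f_A=\det\left(\diag(x_1,\dots,x_n)+A\right)=\sum_{S\subseteq[n]}A_S\prod_{i\notin S}x_i .
\]
This polynomial is \emph{multiaffine}, meaning that no variable occurs to a power greater than one. Deciding which vectors arise as principal minors therefore amounts to deciding which multiaffine polynomials are determinants. The known answers can be phrased in terms of the \emph{Rayleigh differences}
\[
\Delta_{ij}(f)=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf,\qquad i\neq j .
\]

For symmetric matrices, the relations among principal minors were studied by Holtz and Sturmfels \cite{HS} and Oeding \cite{Oeding}. Symmetric representations exist exactly when every $\Delta_{ij}(f)$ is a square, by work of Kummer, Plaumann and Vinzant \cite{KPV} and of Al Ahmadieh and Vinzant \cite{AV21}. The first main result of \cite{AV} is that complex Hermitian representations exist exactly when every $\Delta_{ij}(f)$ is a sum of two squares.

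Longer sums of squares appear when $f$ is replaced by a power. If some $f^r$ has a definite determinantal representation, with positive semidefinite matrices as the coefficients of the variables, then each $\Delta_{ij}(f)$ is a sum of squares \cite[Corollary~4.3]{KPV}. Al Ahmadieh and Vinzant conjectured the converse \cite[Conjecture~5.5]{AV}. In the language of Kummer and Sert \cite{KS}, it asks whether SOS-Rayleigh polynomials are weakly determinantal. Stable polynomials with no determinantal power have been found through non-representable matroids, by Br\"and\'en \cite{B11} and by Amini and Br\"and\'en \cite{AB}, and through Rayleigh differences that are not sums of squares \cite{KPV,KS,Sra}. We know of no earlier resolution of the conjecture. It allows additional variables of higher degree, but in this paper $f$ is always multiaffine in all of its variables.

We begin with the quaternions $\HH$, where the role of the determinant is played by the Moore determinant. Writing $\Delta_{ij}(f)$ as a sum of four squares is the same as factoring it as $g\overline g$ with $g\in\HH[\x]$. To such a factorization and any three further variables we attach an $8\times8$ determinant, and we call the factorization \emph{oriented} if all of these determinants are nonnegative (Definition~\ref{def:oriented}).

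\begin{main}[Theorem~\ref{thm:main}]
A nonzero real multiaffine polynomial has a quaternionic Hermitian determinantal representation if and only if each of its Rayleigh differences has an oriented factorization.
\end{main}

The proof builds the whole matrix from a single factorization. This strengthens the real and complex theorems as well, for polynomials that have no \emph{cut}, that is, no splitting of rank at most two along a partition of the variables into two parts of size at least two.

\begin{main}[Theorem~\ref{thm:one}]
Let $f$ be an irreducible real stable multiaffine polynomial that involves all $n\geq2$ variables and has no cut. If the one polynomial $\Delta_{12}(f)$ is a square, is a sum of two squares, or has an oriented factorization, then $f$ has a symmetric, Hermitian, or quaternionic Hermitian representation, respectively.
\end{main}

The sign condition can always be met when there are few squares or few variables.

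\begin{main}[Corollary~\ref{cor:positive}]
Let $f\in\R[x_1,\dots,x_n]$ be nonzero and multiaffine, with every $\Delta_{ij}(f)$ a sum of $k$ squares. If $k\leq3$, or $n\leq4$, or $(n,k)=(5,4)$, then $f^4$ has a definite real symmetric determinantal representation.
\end{main}

The same sign also constrains the representations of every power of $f$. We use this to show that neither of the bounds $k\le 3$ and $n\le 4$ can be raised.

\begin{main}[Theorems~\ref{thm:five} and~\ref{thm:nine}]
Conjecture~5.5 of \cite{AV} is false. It fails for a multiaffine polynomial in five variables whose Rayleigh differences are sums of five squares, and for one in nine variables whose Rayleigh differences are sums of four squares.
\end{main}

The first of these polynomials is
\begin{equation}\label{eq:f5}
f_5=x_1(4e_4-2e_2)-e_3+3e_1,
\end{equation}
where $e_j$ is the $j$th elementary symmetric polynomial in $x_2,\dots,x_5$. Our results decide the multiaffine conjecture for all pairs $(n,k)$ except $k=4$ with $n\in\{6,7,8\}$, which we leave open.

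We take the group action and the resultant identities for the adjugate matrix from \cite{AV}. Cuts of matrices go back to the study of the fibers of the principal minor map; see \cite{Loewy,Fiber}. Clifford algebras were used to study representations of powers by Netzer and Thom \cite{NT12,NT14}.

The paper has four further sections. Section~\ref{sec:Background} defines oriented factorizations and collects facts about Moore determinants and representations of powers. Section~\ref{sec:Orientation} derives the sign condition, and Section~\ref{sec:Quat} shows that it is sufficient. The two counterexamples are in Section~\ref{sec:Counter}.

\section{Background and notation}\label{sec:Background}

We write $\R[\x]_{\rm MA}$ for the multiaffine polynomials in $x_1,\dots,x_n$. For $S\subseteq[n]$, let $\x_S$ be the variables indexed by $S$, let $\x^S$ be their product, and let $\partial^S=\prod_{i\in S}\partial_i$. The \emph{leading coefficient} of $f\in\R[\x]_{\rm MA}$ is its coefficient of $\x^{[n]}$. A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. A nonzero $f\in\R[\x]_{\rm MA}$ is stable if and only if every $\Delta_{ij}(f)$ is nonnegative on $\R^n$ \cite[Theorem~5.6]{B07}. If $f$ is irreducible and involves $x_i$ and $x_j$, then $\Delta_{ij}(f)\neq0$ \cite[Proposition~2.2]{AV}. For $l\neq i,j$, the coefficient of $x_l^2$ in $\Delta_{ij}(f)$ is $\Delta_{ij}(\partial_lf)$.

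An element $\gamma\in\SL_2(\R)^n$ acts on $\R[\x]_{\rm MA}$ by making a fractional linear substitution in each variable and multiplying by the $n$ denominators. The factors indexed by $i$ and $j$ fix $\Delta_{ij}(f)$. Each other factor acts on $\Delta_{ij}(f)$ as on a polynomial of degree two \cite[Corollary~2.4]{AV}.

\subsection{Oriented factorizations}
Fix $f\in\R[\x]_{\rm MA}$ and $i\neq j$, and write
\[
f=a\,x_ix_j+b\,x_i+c\,x_j+d,\qquad\text{so that}\qquad\Delta_{ij}(f)=bc-ad .
\]
Suppose that $\Delta_{ij}(f)=g\overline g$ with $g\in\HH[\x]$. Top terms cannot cancel in a sum of real squares, so $g$ is multiaffine and free of $x_i$ and $x_j$. Thus
\[
v=(a,b,c,d,g)
\]
is a multiaffine map to $\R^4\oplus\HH=\R^8$. Its values are isotropic for the quadratic form $q=bc-ad-|g|^2$, which has signature $(2,6)$. We denote the associated bilinear form by $\langle\cdot,\cdot\rangle$. For $T=\{k<l<m\}\subseteq[n]\setminus\{i,j\}$, write $v=\sum_{S\subseteq T}v_S\,\x^S$ and put
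\[
D_T(v)=\det\left(v_\emptyset,\,v_k,\,v_l,\,v_{kl},\,v_m,\,v_{km},\,v_{lm},\,v_{klm}\right).
\]
This is a polynomial in the remaining $n-5$ variables.

\begin{defn}\label{def:oriented}
The factorization $\Delta_{ij}(f)=g\overline g$ is \emph{oriented} if $D_T(v)$ is nonnegative at all real points, for every $T$.
\end{defn}

Replacing $g$ by $\overline g$ negates every $D_T(v)$. If one of the four components of $g$ is zero, then every $D_T(v)$ vanishes and the factorization is oriented.

\begin{lem}\label{lem:invariance}
If $\Delta_{ij}(f)$ has an oriented factorization, then so do $\Delta_{ij}(\lambda f)$, $\Delta_{ij}(\gamma\cdot f)$ and $\Delta_{ij}(\partial_lf)$ for $\lambda\in\R$, $\gamma\in\SL_2(\R)^n$ and $l\neq i,j$. The property does not depend on the numbering of the variables.
\end{lem}

\begin{proof}
Scaling $v$ by $\lambda$ multiplies $D_T$ by $\lambda^8$. Acting on $x_i$ or $x_j$ changes $(a,b,c,d)$ by a matrix of determinant one, and we keep $g$. Now let $\gamma\in\GL_2(\R)$ act on $v$ through $x_l$. If $l\in T$, then $D_T$ is multiplied by $\det(\gamma)^4$. Otherwise it undergoes the substitution and is multiplied by the eighth power of the denominator. For $l\notin T$, the polynomial $D_T(\partial_lv)$ is the coefficient of $x_l^8$ in $D_T(v)$, which is the highest possible power, and so it is nonnegative. Reordering $T$ permutes the eight columns evenly. Exchanging $i$ and $j$ swaps $b$ and $c$, which we offset by conjugating $g$.
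\end{proof}

\subsection{Moore determinants}
Let $\K$ be one of $\R\subset\C\subset\HH$, and let $\Her_n(\K)$ be the space of $n\times n$ matrices $M=M^*$ over $\K$. Replacing each entry of a quaternionic matrix $M$ by its $4\times4$ matrix of left multiplication gives a real matrix $M_\R$, which is symmetric when $M$ is Hermitian. The \emph{Moore determinant} is the real polynomial on $\Her_n(\HH)$ with $\Mdet(M)^4=\det(M_\R)$ and $\Mdet(I)=1$. We use the following standard properties; see \cite[\S1.1]{Alesker} and \cite[Appendix~A]{SS}. It agrees with $\det$ on $\Her_n(\C)$, and it equals $M_{11}M_{22}-|M_{12}|^2$ for $n=2$. It satisfies $\Mdet(UMU^*)=\Mdet(UU^*)\Mdet(M)$ for square $U$, and hence
\[
\Mdet\begin{pmatrix}M_1&W\\W^*&M_2\end{pmatrix}=\Mdet(M_2)\,\Mdet(M_1-WM_2^{-1}W^*).
\]
For $A\in\Her_n(\HH)$, the polynomial $f_A=\Mdet(\diag(\x)+A)$ equals $\sum_SA_S\,\x^{[n]\setminus S}$, where $A_S$ is the Moore determinant of the principal submatrix $A[S]$.

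Following \cite[\S5.2]{AV}, we call $f$ \emph{determinantal over $\K$} if
\begin{equation}\label{eq:rep}
f=\lambda\Mdet\left(V\diag(\x)V^*+W\right)
\end{equation}
for some $\lambda\in\R$, $V\in\K^{N\times n}$ and $W\in\Her_N(\K)$.

\begin{lem}\label{lem:forms}
For nonzero $f\in\R[\x]_{\rm MA}$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is determinantal over $\K$;
\item[(b)] for some $\gamma\in\SL_2(\R)^n$, we have $\gamma\cdot f=\lambda f_A$ with $\lambda\in\R$ and $A\in\Her_n(\K)$;
\item[(c)] the same holds for every $\gamma$ such that $\gamma\cdot f$ has nonzero leading coefficient.
\end{itemize}
In this case one can take $N=\deg(f)$ and $VV^*$ positive definite in \eqref{eq:rep}.
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). After a translation, $f(0)\neq0$ and so $W$ is invertible. The two Schur complements of $\left(\begin{smallmatrix}W&V\\V^*&\diag(\x)\end{smallmatrix}\right)$ show that $\x^{[n]}f(-1/x_1,\dots,-1/x_n)$ is a scalar multiple of $f_A$ for $A=-V^*W^{-1}V$.

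(b)$\Rightarrow$(c). We may assume $f=f_A$. Collect the entries of $\gamma$ in real diagonal matrices $D_1,\dots,D_4$ with $D_1D_4-D_2D_3=I$, and put $C=D_1+AD_3$ and $B=D_2+AD_4$. Scaling columns as in \cite[\S2.2]{AV} gives $(\gamma\cdot f_A)^4=\det\left((C\diag(\x)+B)_\R\right)$. If the leading coefficient of $\gamma\cdot f_A$ is nonzero, then $C$ is invertible. Moreover
\[
BC^*-CB^*=(D_2D_3-D_1D_4)A+A(D_1D_4-D_2D_3)=0 .
\]
So $C^{-1}B$ is Hermitian, and $\gamma\cdot f_A$ is a scalar multiple of $f_{C^{-1}B}$.

(c)$\Rightarrow$(a). Let $\x^S$ be a monomial of $f$ of maximal degree, and let $\gamma$ act by $x_j\mapsto-1/x_j$ for $j\notin S$. The only monomial of $\gamma\cdot f$ divisible by $\x^S$ is $\x^{[n]}$. Hence $\gamma\cdot f=\lambda f_A$, where all nonempty principal minors of $A[S^c]$ vanish, so that $A[S^c]=0$. Taking the Schur complement and undoing $\gamma$ gives \eqref{eq:rep} with $W=A[S]$ and $V=(I\;\;A[S,S^c])$.
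\end{proof}

\subsection{Representations of powers}
A \emph{definite representation} of a polynomial is an expression for it as $\lambda\det(A_0+\sum_ix_iA_i)$, where $\lambda\in\R$ and the $A_i$ are real symmetric matrices, of any size, some linear combination of which is positive definite. This covers definiteness at a point as well as in a direction. A definite Hermitian representation gives a definite representation of the square. By Lemma~\ref{lem:forms}, if $f\neq 0$ is determinantal over $\HH$, then $f^4$ has a definite representation.

The next lemma is a block version of the identities in \cite[Theorem~3.1]{AV}.

\begin{lem}\label{lem:blocks}
Let $f\in\R[\x]_{\rm MA}$ be nonzero with $f^r=\lambda\det(M)$, where $M=\diag(\x)\otimes I_r+A$ and $A$ is real symmetric. Let $G_{ij}$ be the $r\times r$ blocks of $f\cdot M^{-1}$. Their entries are multiaffine polynomials free of $x_i$ and $x_j$, and for all $i,j,k$,
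\begin{equation}\label{eq:res}
G_{ik}G_{kj}=G_{ij}\,\partial_kf-f\,\partial_kG_{ij}.
\end{equation}
Moreover $G_{ij}G_{ij}^T=\Delta_{ij}(f)I_r$ for $i\neq j$.
\end{lem}

\begin{proof}
The Schur complement of $M$ onto the $k$th block is $x_kI+S_k$, where $S_k$ is symmetric and free of $x_k$. Its determinant is $(f/\partial_kf)^r$. A real symmetric matrix with only one eigenvalue is scalar, so $x_kI+S_k=(f/\partial_kf)I$. Block inversion now gives $G_{kk}=\partial_kf\cdot I$ and $M^{-1}=R'+(\partial_kf/f)R''$ with $R'$ and $R''$ free of $x_k$. The entries of $fM^{-1}$ are thus rational functions that are affine in each variable, and hence multiaffine polynomials. Equation~\eqref{eq:res} is a restatement of $\partial_k(M^{-1})=-M^{-1}(\partial_kM)M^{-1}$. Taking $k=i$ or $k=j$ shows that $\partial_kG_{ij}=0$, and taking $j=i$ gives the last claim.
\end{proof}

\begin{lem}\label{lem:normal}
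Let $f\in\R[\x]_{\rm MA}$ have nonzero leading coefficient, and let $\Delta_{1j}(f)$ be nonnegative and nonzero for all $j\neq1$. If $f^r$ has a definite representation, then it has one of the form in Lemma~\ref{lem:blocks}.
\end{lem}

\begin{proof}
Definiteness is an open condition, so the pencil is positive or negative definite at some $p\in\R^n$. After a change of sign and a congruence, it equals $I$ at $p$. Since $f$ is affine in $x_i$, we get $\det(I+tA_i)=(1+\mu_it)^r$ for some $\mu_i\in\R$. As $A_i\neq0$, this forces $A_i=s_iV_iV_i^T$, where $s_i=\pm1$ and $V_i$ has $r$ columns. The degree $rn$ of $f^r$ is at most the rank of $(V_1\cdots V_n)$, so these $rn$ columns are independent. A further congruence makes them the first $rn$ unit vectors. The complementary diagonal block of the pencil is then constant, and it is invertible because $f$ has nonzero leading coefficient. Its Schur complement gives $f^r=\lambda\det(\diag(s_ix_i)\otimes I_r+A)$. Lemma~\ref{lem:blocks}, applied to $f(s_1x_1,\dots,s_nx_n)$, shows that $s_1s_j\Delta_{1j}(f)\geq0$. So all $s_j$ are equal, and we negate the matrix if they are $-1$.
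\end{proof}

\section{Determinantal representations and orientation}\label{sec:Orientation}

In the setting of Lemma~\ref{lem:blocks}, take $(i,j)=(1,2)$ and write $G=G_{12}$, $G_{13}=\alpha x_2+\alpha'$ and $G_{23}=\beta x_1+\beta'$. Comparing coefficients in the identities \eqref{eq:res} for $G_{12}G_{23}$ and $G_{21}G_{13}$ gives
\begin{equation}\label{eq:four}
\begin{aligned}
a\alpha'-b\alpha&=G\beta,&\qquad c\alpha'-d\alpha&=G\beta',\\
a\beta'-c\beta&=G^T\alpha,&\qquad b\beta'-d\beta&=G^T\alpha' .
\end{aligned}
\end{equation}
These equations are the source of the sign condition. A \emph{Clifford system} is a linear map $E(s)=\sum_{m=1}^ks_mE_m$ from $\R^k$ to the real $r\times r$ matrices, $r\geq1$, with $E(s)E(s)^T=|s|^2I$ for all $s$.

\begin{prop}\label{prop:sign}
There is an absolute constant $\kappa\in\{\pm1\}$ with the following property. Let $v=(a,b,c,d,s)$ be a multiaffine map in $x_3,x_4,x_5$ with values in $\R^4\oplus\R^k$, such that $bc-ad=|s|^2$ and the eight coefficient vectors of $v$ are linearly independent. Let $G=E(s)$ for a Clifford system $E$ of size $r$. Suppose that \eqref{eq:four} has a solution in real matrices $\alpha,\alpha',\beta,\beta'$ that are multiaffine in $x_4,x_5$ and free of $x_3$, and that $\alpha x_2+\alpha'$ has rank $r$ at some real point. Then $k=4$ and
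\[
E_1E_2^TE_3E_4^T=-\kappa\cdot\sign\left(D_{\{3,4,5\}}(v)\right)I .
\]
\end{prop}

\begin{proof}
We give $\R^{4+k}$ the form $q=bc-ad-|s|^2$. It has signature $(2,k+2)$, so its totally isotropic subspaces have dimension at most two.

\emph{Step 1: a Clifford module.} For $u=(a,b,c,d,s)\in\R^{4+k}$, set
\[
P=\begin{pmatrix}-b&a\\-d&c\end{pmatrix}\otimes I_r,\qquad
P'=\begin{pmatrix}-c&a\\-d&b\end{pmatrix}\otimes I_r,\qquad
F=I_2\otimes E(s).
\]
Let $\mathcal S^+$ and $\mathcal S^-$ be copies of $\C^{4r}$, and let $u$ act on $\mathcal S^+\oplus\mathcal S^-$ by
\[
\begin{pmatrix}P&-F\\-F^T&P'\end{pmatrix}:\mathcal S^+\to\mathcal S^-,\qquad
\begin{pmatrix}P'&F\\F^T&P\end{pmatrix}:\mathcal S^-\to\mathcal S^+ .
\]
Since $PP'=P'P=(bc-ad)I$, we have $u^2=q(u)$ and so $uu'+u'u=2\langle u,u'\rangle$. We extend the action and the bilinear form $\C$-linearly. If $\Psi$ is the matrix obtained by stacking $\alpha,\alpha',\beta,\beta'$, with columns in $\mathcal S^+$, then \eqref{eq:four} says that $v\Psi=0$.

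Let $\mathcal W$ be the span of the coefficients of $v$. At each real point, $\spn(v,\partial_3v)$ and $\spn(v,\partial_4v)$ are totally isotropic planes that meet in $\R v$. A vector in the radical of $\mathcal W$ lies in both, by their maximality. It is therefore a multiple of every value of $v$, and so is zero. Thus $\mathcal W$ is nondegenerate, of signature $(2,6)$. Orient $\mathcal W$ by the coefficients of $v$, and let $\omega$ be the product of a positively oriented orthogonal basis on which $q=\pm1$. This is the volume element, and it does not depend on the basis \cite[Chapter~I]{LM}. It anticommutes with $\mathcal W$ and commutes with $\mathcal W^\perp$.

\emph{Step 2: $\omega\Psi=\kappa_0\Psi$ for an absolute sign $\kappa_0$.} Homogenize, and view $v$ as an isomorphism $\R^2\otimes\R^2\otimes\R^2\to\mathcal W$. The pullback of $q$ vanishes on pure tensors, so its component that is symmetric in all three factors is zero. Its bilinear form is therefore
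\[
B_3\otimes J\otimes J+J\otimes B_4\otimes J+J\otimes J\otimes B_5,
\]
with $J$ the standard alternating form and each $B_j$ symmetric. If $B_3(\xi,\xi)=0$ for a real $\xi\neq0$, then $\xi\otimes\R^2\otimes\R^2$ is totally isotropic of dimension four, which is impossible. So $B_3$ is definite, and likewise $B_4$ and $B_5$. Choose a conjugate pair $\xi_j^\pm\in\C^2$ of nonzero isotropic vectors for $B_j$. For $\eps\in\{\pm\}^3$, let $v_\eps$ be the image of $\xi_3^{\eps_3}\otimes\xi_4^{\eps_4}\otimes\xi_5^{\eps_5}$. Then $v_{-\eps}=\overline{v_\eps}$, and $\langle v_\eps,v_{\eps'}\rangle=0$ unless $\eps'=-\eps$. The numbers $h_\eps=\langle v_\eps,v_{-\eps}\rangle$ are real and nonzero. The operators
\[
N_\eps=1-v_{-\eps}v_\eps/h_\eps
\]
are commuting involutions with $N_{-\eps}=-N_\eps$. Put $\Omega=N_{+++}N_{+--}N_{-+-}N_{--+}$.

If $y_\eps$ and $y_\eps'$ are the normalized real and imaginary parts of $v_\eps$, then $N_\eps=-\ci\sign(h_\eps)\,y_\eps y_\eps'$. By the signature of $\mathcal W$, exactly one of the four $h_\eps$ occurring in $\Omega$ is positive. Up to positive scalars, the orthogonal basis $(y_\eps,y'_\eps)$ comes from one fixed basis of $\R^2\otimes\R^2\otimes\R^2$ by an element of $\GL_2(\R)^3$, and every such element has positive determinant on the tensor product. Hence $\Omega=\pm\omega$ with an absolute sign, and it is enough to prove $\Omega\Psi=-\Psi$.

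Let $\Psi_{\eps_4\eps_5}$ be the value of the homogenized $\Psi$ at $(\xi_4^{\eps_4},\xi_5^{\eps_5})$, and write $\psi=\Psi_{++}$. Evaluating $v\Psi=0$ at $(\xi_3^\eta,\,\xi_4^++t\xi_4^-,\,\xi_5^+)$ gives, for $\eta=\pm$,
\[
v_{\eta++}\psi=0,\qquad v_{\eta-+}\psi+v_{\eta++}\Psi_{-+}=0,\qquad v_{\eta-+}\Psi_{-+}=0 .
\]
The first equation gives $N_{+++}\psi=\psi$ and $N_{+--}\psi=-\psi$. The other two give
\[
v_{+-+}v_{--+}\psi=-v_{+-+}v_{-++}\Psi_{-+}=v_{-++}v_{+-+}\Psi_{-+}=0 .
\]
Exchanging the roles of $x_4$ and $x_5$ gives $v_{++-}v_{-+-}\psi=0$. Multiplying each of these two relations by the conjugates of its two vectors, we find
\[
(1+N_{-+-})(1-N_{--+})\psi=0\qquad\text{and}\qquad(1-N_{-+-})(1+N_{--+})\psi=0 .
\]
Their sum says $N_{-+-}N_{--+}\psi=\psi$, and so $\Omega\psi=-\psi$. Exchanging $\xi_j^+$ and $\xi_j^-$ for one $j$ replaces the four factors of $\Omega$ by their negatives and leaves $\Omega$ unchanged. So the same holds for all four $\Psi_{\eps_4\eps_5}$, and $\Omega\Psi=-\Psi$.

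\emph{Step 3: conclusion.} Fix real $x_4,x_5$ for which $\alpha x_2+\alpha'$ attains rank $r$, and let $\Pi=\spn(v,\partial_3v)$. The columns of $\Psi$ lie in $\mathcal K=\{\psi\in\mathcal S^+:\Pi\psi=0\}$. Extend a basis $u_1,u_2$ of $\Pi$ to two orthogonal hyperbolic pairs $(u_j,u_j')$ in $\mathcal W$, with $\langle u_j,u_j'\rangle=1$. Choose $y\in\mathcal W$ orthogonal to both pairs with $q(y)=-1$. The commuting idempotents $u_ju_j'/2$ split $\mathcal S^+$ into four joint eigenspaces, one of which is $\mathcal K$. The invertible operators $y(u_j+u_j')$ permute these transitively. Hence $\dim\mathcal K=r$, the columns of $\Psi$ span $\mathcal K$, and $\omega=\kappa_0$ on $\mathcal K$.

If $k>4$, take $y'\in\mathcal W^\perp$ with $q(y')=-1$. Then $yy'$ is invertible, preserves $\mathcal K$, and anticommutes with $\omega$, a contradiction. So $k=4$ and $\mathcal W=\R^8$.

Up to an absolute sign, $\omega$ is now $\sign(D_{\{3,4,5\}}(v))$ times the product of a fixed orthogonal basis of $\R^8$. We take four vectors with $s=0$, for which the $2\times2$ matrix defining $P$ is
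\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
followed by the four unit vectors in $s$. On the first $2r$ coordinates of $\mathcal S^+$, the first four multiply to $\pm I$ and the last four to $I_2\otimes E_1E_2^TE_3E_4^T$. The columns of $\alpha$ and $\alpha'$ span $\R^r$, so the formula follows from $\omega\Psi=\kappa_0\Psi$.
\end{proof}

\begin{cor}\label{cor:necessary}
Let $A\in\Her_n(\HH)$, and let $g$ be the $(1,2)$ entry of $f_A\cdot(\diag(\x)+A)^{-1}$. Then $\Delta_{12}(f_A)=g\overline g$, and the map $v_A=(a,b,c,d,g)$ satisfies $\kappa D_T(v_A)\geq0$ for every $T$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:blocks} to $A_\R$, with $r=4$. Then $G_{12}=E(g)$, where $E$ is the Clifford system of left multiplication on $\HH$. This gives the factorization. Here $E_1E_2^TE_3E_4^T=-I$, since $\mathbf{ijk}=-1$. Suppose that $\kappa D_T(v_A)<0$ at some point, say for $T=\{3,4,5\}$. After perturbing $A$ we have $A_{13}\neq0$, and so $\Delta_{13}(f_A)\neq0$. After perturbing the values of $x_6,\dots,x_n$, this polynomial stays nonzero when they are substituted. Then $G_{13}$ is invertible at some real point, and Proposition~\ref{prop:sign} gives a contradiction.
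\end{proof}

\section{Quaternionic determinantal representations}\label{sec:Quat}

\begin{thm}\label{thm:main}
A nonzero polynomial $f\in\R[\x]_{\rm MA}$ is determinantal over $\HH$ if and only if $\Delta_{ij}(f)$ has an oriented factorization for all $i\neq j$. In particular, a real vector $(a_S)_{S\subseteq[n]}$ with $a_\emptyset=1$ lists the principal minors of a matrix in $\Her_n(\HH)$ if and only if $\sum_Sa_S\x^{[n]\setminus S}$ satisfies this condition.
\end{thm}

The second sentence follows from the first by Lemma~\ref{lem:forms}.

\begin{proof}[Proof of ($\Rightarrow$)]
By Lemmas~\ref{lem:invariance} and~\ref{lem:forms}, it suffices to treat $\Delta_{12}(f_A)$. Corollary~\ref{cor:necessary} shows that $g$ or $\overline g$ gives an oriented factorization.
\end{proof}

A \emph{cut} of $f\in\R[\x]_{\rm MA}$ is a set $C\subset[n]$ with $2\leq|C|\leq n-2$ such that $f=f_1f_1'+f_2f_2'$ with $f_1,f_2\in\R[\x_C]$ and $f_1',f_2'\in\R[\x_{[n]\setminus C}]$. Cuts are preserved by $\SL_2(\R)^n$. We first prove a stronger converse when there is no cut.

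\begin{thm}\label{thm:one}
Let $f\in\R[\x]_{\rm MA}$ be stable and irreducible, involve all $n\geq2$ variables, and have no cut. If $\Delta_{12}(f)$ has an oriented factorization $g\overline g$ with $g\in\K[\x]$, then $f$ is determinantal over $\K$.
\end{thm}

We set up the proof as follows. Let $Q=\{3,\dots,n\}$ and $v=(a,b,c,d,g)$. After conjugating $g$ if necessary, $\kappa D_T(v)\geq0$ for all $T$. Each $\Delta_{1k}(f)$ is nonnegative and nonzero. So after acting generically on $x_1$ and $x_2$, we have $a\neq0$, and
\begin{equation}\label{eq:wronskian}
a\,\partial_kc-c\,\partial_ka=\Delta_{1k}(\partial_2f)\quad\text{is nonnegative and nonzero for all }k\in Q .
\end{equation}
For $k\neq l$ in $Q$, put $h_{kl}=\langle\partial_kv,\partial_lv\rangle$. Differentiating $q(v)=0$ shows that the Gram matrix of $v,\partial_kv,\partial_lv,\partial_k\partial_lv$ is antidiagonal with entries $\pm h_{kl}$. Wherever $h_{kl}\neq0$, these four vectors therefore span a space of signature $(2,2)$.

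\begin{lem}\label{lem:nocut}
None of the polynomials $h_{kl}$ is zero.
\end{lem}

\begin{proof}
By \eqref{eq:wronskian}, $\Pi_k=\spn(v,\partial_kv)$ is a plane at a generic real point. It is totally isotropic and does not depend on $x_k$. Since such planes are maximal, $h_{kl}$ is the zero polynomial if and only if $\Pi_k=\Pi_l$ generically. This is an equivalence relation on $Q$. Suppose that it has a class $C$ with $|C|\geq2$.

The common plane $\Pi(y)$ of this class depends only on the values $y$ of the variables in $Q\setminus C$. For generic $y$, the values of $v(\,\cdot\,,y)$ span $\Pi(y)$, so its coordinates span a two-dimensional space $L(y)\subset\R[\x_C]$. Take $k\in C$, $l\in Q\setminus C$, and generic points $y,y',y''$ that differ only in coordinate $l$. The space $\Pi(y)+\Pi(y')$ contains $v,\partial_kv,\partial_lv,\partial_k\partial_lv$ at $y$. As $h_{kl}\neq0$, the sum is direct. Now $v(\,\cdot\,,y'')$ is a combination of $v(\,\cdot\,,y)$ and $v(\,\cdot\,,y')$ with nonzero coefficients. Projecting onto the two summands shows that $L(y'')$ contains both $L(y)$ and $L(y')$, so these spaces are equal.

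Thus $L(y)$ is a constant space $L$, and $a,b,c,d\in L\otimes\R[\x_{Q\setminus C}]$. This makes $C$ a cut of $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We build a matrix from the terms of order at most two of $v$ at a generic point, and then show that the higher terms agree.

\emph{Step 1: the base point.} Choose $p\in\R^Q$ at which $a$, all $h_{kl}$ and the polynomials in \eqref{eq:wronskian} are nonzero, and such that the following holds for every $S\subseteq Q$:
\begin{itemize}
\item[$(*)$] if the span of the coordinates of $v(\x_S,p_{Q\setminus S})$ contains $\prod_{k\in S}(x_k-p_k)$, then it is all of $\R[\x_S]_{\rm MA}$.
\end{itemize}
Almost every $p$ satisfies $(*)$. Indeed, as $p_S$ varies these products span $\R[\x_S]_{\rm MA}$. So for each fixed $p_{Q\setminus S}$, the points $p_S$ violating $(*)$ form a proper algebraic set, and Fubini's theorem applies.

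Put $u(\mathbf t)=v(p-\mathbf t)/a(p)=\sum_{S\subseteq Q}u_S\,\mathbf t^S$. For the rest of the proof, $a,b,c,d,g$ denote the coordinates of $u$, and subscripts denote coefficients in $\mathbf t$. Then $a(0)=1$, and
\[
Y=\begin{pmatrix}c&-g\\-\overline g&b\end{pmatrix}\qquad\text{satisfies}\qquad\Mdet(Y)=ad .
\]
For $A=\left(\begin{smallmatrix}A_0&W\\W^*&B\end{smallmatrix}\right)\in\Her_n(\K)$ with $A_0$ of size two, let $u'(\mathbf t)=\mathbf t^Qv_A(1/t_3,\dots,1/t_n)$. By the Schur complement formula, the corresponding data are
\begin{equation}\label{eq:model}
a'=\sum_{S\subseteq Q}B_S\,\mathbf t^S,\qquad Y'-a'A_0=-a'\,W\left(\diag(\mathbf t)^{-1}+B\right)^{-1}W^* .
\end{equation}
It suffices to find $A$ with $u'=u$. For then the substitutions $x_k\mapsto p_k-1/x_k$ take $f$ to a multiple of $f_A$, and Lemma~\ref{lem:forms} applies. By Corollary~\ref{cor:necessary} and the proof of Lemma~\ref{lem:invariance}, both $\kappa D_T(u)$ and $\kappa D_T(u')$ are nonnegative.

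\emph{Step 2: terms of order at most two.} Put $A_0=Y(0)$ and $Z=Y-aA_0$. Expanding $\Mdet(Y-aA_0)$ gives $\Mdet(Z)=ae$, where $e$ is $d$ plus a linear function of $a$ and $Y$. So $e$ is multiaffine with $e(0)=0$, and $q=\Mdet(Z)-ae$ in the linear coordinates $(a,Z,e)$ on $\R^8$.

On the $t_k$-axis we get $t_k^2\Mdet(Z_k)=(1+a_kt_k)e_kt_k$, so $e_k=0=\Mdet(Z_k)$. The $(1,1)$ entry of $Z_k$ is $c_k-a_kc(0)$, which is negative by \eqref{eq:wronskian}. Hence $Z_k=-w_kw_k^*$ for some $w_k\in\K^2$. Let $W$ have columns $w_k$, and set $B_{kk}=a_k$.

For $k<l$, let $U=(w_k\;\,w_l)$. Then $\Mdet(UU^*)=\Mdet(Z_k+Z_l)=2\langle u_k,u_l\rangle\neq0$, so $U$ is invertible. Write $Z_{kl}=UNU^*$ with $N\in\Her_2(\K)$. On the $(t_k,t_l)$-plane, the identity $\Mdet(Z)=ae$ becomes, after division by $t_kt_l$,
\[
\Mdet(UU^*)\left(1-N_{22}t_k-N_{11}t_l+\Mdet(N)t_kt_l\right)=e_{kl}\left(1+a_kt_k+a_lt_l+a_{kl}t_kt_l\right).
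\]
Therefore $N_{11}=-a_l$, $N_{22}=-a_k$ and $a_{kl}=a_ka_l-|N_{12}|^2$. Let the $(k,l)$ entry of $B$ be $N_{12}$. This defines $A$, and $a'$ agrees with $a$ up to order two. In the second expression in \eqref{eq:model}, the coefficient of $t_k$ is $-w_kw_k^*=Z_k$, and that of $t_kt_l$ is
\[
-a_lw_kw_k^*-a_kw_lw_l^*+w_kN_{12}w_l^*+w_l\overline{N_{12}}w_k^*=Z_{kl}.
\]
Since $a$ and $Y$ determine $d$, we have $u_S=u'_S$ for $|S|\leq2$.

\emph{Step 3: higher terms.} Suppose that $u\neq u'$, and let $S$ be minimal with $\eta=u_S-u'_S\neq0$. Then $|S|\geq3$. Set $t_k=0$ for $k\notin S$, so that $u'=u-\mathbf t^S\eta$. Both $u$ and $u'$ are isotropic, and hence
\[
2\langle u,\eta\rangle=q(\eta)\,\mathbf t^S .
\]
In particular, $\eta$ is orthogonal to $u_\emptyset,u_k,u_l,u_{kl}$ for $k\neq l$ in $S$. These span a space of signature $(2,2)$, so $q(\eta)<0$. It follows that $\mathbf t^S$ lies in the span of the eight coordinates of $u$. By $(*)$, this span has dimension $2^{|S|}$. So $|S|=3$ and $D_S(u)\neq0$. But $u'=u-2\langle u,\eta\rangle\eta/q(\eta)$ is the reflection of $u$ in $\eta^\perp$. Thus $D_S(u')=-D_S(u)$, which contradicts Step~1.
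\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ($\Leftarrow$)]
We use induction on $n$, the case $n\leq1$ being clear. After acting by a generic $\gamma$ and scaling, $f$ has leading coefficient one and each nonzero $\Delta_{jk}(f)$ contains the monomial $\prod_{l\neq j,k}x_l^2$. By Lemmas~\ref{lem:invariance} and~\ref{lem:forms} and induction, $\partial^Sf$ has the form $f_A$ for every nonempty $S$.

If $f$ is reducible, then it is a product of two such derivatives in complementary sets of variables, and we take a block diagonal matrix. If $f$ is irreducible with no cut, then Theorem~\ref{thm:one} applies. So let $f$ be irreducible with a cut $C$. Put $C'=[n]\setminus C$, choose $j\in C$ and $k\in C'$, and write
\[
\partial^{C'\setminus\{k\}}f=f_A,\qquad\partial^{C\setminus\{j\}}f=f_B,
\]
where $A$ is indexed by $C\cup\{k\}$ and $B$ by $\{j\}\cup C'$. Both $A[\{j,k\}]$ and $B[\{j,k\}]$ represent $\partial^{[n]\setminus\{j,k\}}f$. So their diagonals agree, and their off-diagonal entries satisfy
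\[
|A_{jk}|^2=|B_{jk}|^2=\Delta_{jk}\left(\partial^{[n]\setminus\{j,k\}}f\right)\neq0 .
\]
After conjugating $B$ by a diagonal unitary matrix, $A_{jk}=B_{jk}$. Define $N\in\Her_n(\HH)$ by $N[C]=A[C]$, $N[C']=B[C']$, and $N_{lm}=A_{lk}A_{jk}^{-1}B_{jm}$ for $l\in C$ and $m\in C'$. Then $N$ has $A$ and $B$ as principal submatrices.

Since $N[C,C']=yw^*$ for some vectors $y$ and $w$, Schur complements give
\[
f_N=\Mdet(M)\Mdet(M')\left(1-(y^*M^{-1}y)(w^*M'^{-1}w)\right),
\]
where $M$ and $M'$ are the two diagonal blocks of $\diag(\x)+N$. So $C$ is also a cut of $f_N$. Arrange the coefficients of $f$ and of $f_N$ in matrices whose rows are indexed by monomials in $\x_C$ and whose columns are indexed by monomials in $\x_{C'}$. Both have rank at most two. They agree in the rows $\x^C,\x^{C\setminus\{j\}}$ and in the columns $\x^{C'},\x^{C'\setminus\{k\}}$, which meet in a $2\times2$ block of determinant $\pm|A_{jk}|^2\neq0$. These rows and columns determine a matrix of rank two, and so $f=f_N$.
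\end{proof}

\begin{cor}\label{cor:positive}
A nonzero $f\in\R[\x]_{\rm MA}$ is determinantal over $\HH$, and so $f^4$ has a definite representation, in each of the following cases:
\begin{itemize}
\item[(a)] every $\Delta_{ij}(f)$ is a sum of three squares;
\item[(b)] $n\leq5$ and every $\Delta_{ij}(f)$ is a sum of four squares;
\item[(c)] $n\leq4$ and $f$ is stable.
\end{itemize}
\end{cor}

\begin{proof}
In (a), every $D_T$ is zero. In (b), there is at most one $D_T$ and it is a constant, so $g$ or $\overline g$ is oriented. In (c), each $\Delta_{ij}(f)$ is a nonnegative polynomial in at most two variables, of degree at most two in each. Such a polynomial is a sum of squares \cite{Calderon}. Its Gram matrices have size at most four, so four squares suffice and (b) applies.
\end{proof}

\section{Two counterexamples}\label{sec:Counter}

In both examples, real zeros of a Rayleigh difference force the corresponding block $G$ to be built from Clifford systems. Proposition~\ref{prop:sign} then rules out every exponent $r$ at once.

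\subsection{Five variables}

\begin{thm}\label{thm:five}
Every Rayleigh difference of the polynomial $f_5$ in \eqref{eq:f5} is a sum of five squares, but no power of $f_5$ has a definite representation.
\end{thm}

\begin{proof}
By symmetry there are two Rayleigh differences to consider. Expanding gives
\begin{align*}
\Delta_{23}(f_5)={}&2(2x_1x_4x_5-x_4-x_5)^2+2(x_1x_4+x_1x_5-2)^2\\
&+(x_1x_4+x_1x_5-x_4x_5+1)^2+(1+x_1^2)(x_4-x_5)^2 .
\end{align*}
From now on, let $e_j$ refer to the variables $x_3,x_4,x_5$. For $(i,j)=(1,2)$ we have
\[
a=4e_3-2e_1,\qquad b=-2e_2,\qquad c=3-e_2,\qquad d=3e_1-e_3,
\]
and therefore
\[
\Delta_{12}(f_5)=4(e_3-e_1)^2+\sum(x_k-x_l)^2+\sum x_m^2(x_k-x_l)^2,
\]
with sums over $k<l$ and $\{k,l,m\}=\{3,4,5\}$. The polynomials $x_k-x_l$ span a plane $U_1$, and the polynomials $x_m(x_k-x_l)$ span a plane $U_2$. Hence $\Delta_{12}(f_5)=|s|^2$, where $s=(s_1,\dots,s_5)$ is a basis of $U=\R(e_3-e_1)\oplus U_1\oplus U_2$. Counting dimensions shows that $U$ is the space of all multiaffine polynomials that vanish at the three points $(\tau,\tau,\tau)$ with $\tau\in\{0,\pm\sqrt3\}$.

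We claim that no nonzero quadratic form vanishes on $s$. Such a relation would read
\[
\mu(e_3-e_1)^2+(e_3-e_1)(\ell_1+\ell_2)+Q_{11}+Q_{12}+Q_{22}=0,
\]
with $\ell_j\in U_j$, $Q_{jj}\in\operatorname{Sym}^2U_j$ and $Q_{12}\in U_1\otimes U_2$. The terms of degree six and five give $\mu=0$ and $\ell_2=0$. The last three terms vanish to second order along $x_3=x_4=x_5$, so $\ell_1=0$. These three terms have different degrees, so each is zero as a polynomial. Two non-proportional polynomials satisfy no homogeneous relation, and so $Q_{11}$ and $Q_{22}$ are trivial. Finally, suppose that $(x_3-x_5)m_1+(x_4-x_5)m_2=0$ with $m_1,m_2\in U_2$. By divisibility, $m_1=\mu_1x_3(x_4-x_5)$ and $m_2=\mu_2x_4(x_3-x_5)$. Then $\mu_1x_3+\mu_2x_4=0$, so $m_1=m_2=0$. This proves the claim.

Suppose that $f_5^r$ has a definite representation. Lemmas~\ref{lem:blocks} and~\ref{lem:normal} give a matrix $G=G_{12}$ with $GG^T=|s|^2I$. Its entries vanish at the three points above, so $G=E(s)$ for a linear map $E$. By the claim, $E$ is a Clifford system with $k=5$. The polynomials $a,b,c,d$ span the same space as $1,e_1,e_2,e_3$. Together with $U$ they span all multiaffine polynomials in $x_3,x_4,x_5$, so the eight coefficient vectors of $(a,b,c,d,s)$ are independent. Also $G_{13}$ is invertible wherever $\Delta_{13}(f_5)\neq0$. Proposition~\ref{prop:sign} now gives $k=4$, a contradiction.
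\end{proof}

\subsection{Four squares}
We use a variable $x_0$ and one variable $x_\sigma$ for each vertex $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of the cube $\{\pm1\}^3$. Put $\sigma_0=1$, and call $\sigma$ \emph{even} or \emph{odd} according to whether $\sigma_1\sigma_2\sigma_3$ is $1$ or $-1$. Define weights $P_m$ and angles $\delta_m\in(0,\pi/2)$, for $m=0,\dots,3$, by
\[
(P_m)=(9,-4,-1,-4),\qquad(\cos2\delta_m)=\left(0,\tfrac35,\tfrac45,-\tfrac45\right).
\]
The $\delta_m$ are distinct, and for every $\sigma$,
\begin{equation}\label{eq:weights}
\sum_mP_m=0,\qquad\sum_mP_m\cos2\delta_m=0,\qquad\rho_\sigma:=\sum_mP_m\sigma_m\sin2\delta_m\geq9-\tfrac{31}5>0 .
\end{equation}
With real parts taken coefficientwise, let
\[
f_9=\sum_{m=0}^3P_m\re\Big[\big(e^{-\ci\delta_m}x_0+e^{\ci\delta_m}\big)\prod_\sigma(x_\sigma+\ci\sigma_m)\Big].
\]
Its leading coefficient is $\sum_mP_m\cos\delta_m=9/\sqrt2-8/\sqrt5-7/\sqrt{10}>0$.

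\begin{thm}\label{thm:nine}
Every Rayleigh difference of $f_9$ is a sum of four squares, but no power of $f_9$ has a definite representation.
\end{thm}

We work in angular coordinates. Substitute $x_j=\cot\phi_j$ and multiply by $\sin\phi_j$, so that $x_j\pm\ci$ becomes $e^{\pm\ci\phi_j}$. This identifies multiaffine polynomials with combinations of the characters $e^{\ci\eps\cdot\phi}$, where $\eps$ is a vector of signs, and we call these functions multiaffine too. The Rayleigh difference $\Delta_{ij}(f)$, multiplied by $\sin^2\phi_l$ for each $l\neq i,j$, is given by the usual formula with derivatives in $\phi_i$ and $\phi_j$. This follows from $\Delta_{ij}(f)=-f^2\,\partial_i\partial_j\log|f|$. We keep the same names in the new coordinates. Then
\[
f_9=\sum_mP_m\re\left(c_me^{\ci\theta_m}\right),\qquad
\theta_m=\sum_\sigma\sigma_m\phi_\sigma,\qquad
c_m=e^{-\ci\delta_m}\cos\phi_0+e^{\ci\delta_m}\sin\phi_0 .
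\]

\begin{lem}\label{lem:foursquares}
Every Rayleigh difference of $f_9$ is a sum of four squares.
\end{lem}

\begin{proof}
The Hermitian form $(\xi,\xi')=\sum_mP_m\xi_m\overline{\xi'_m}$ on $\C^4$ has signature $(1,3)$. Let $\pi$ be the orthogonal projection onto a plane $\mathcal E$ of signature $(1,1)$. Then $\mathcal E^\perp$ is negative definite. So there is a basis $\ell,\ell'$ of the linear forms vanishing on $\mathcal E$ with
\begin{equation}\label{eq:project}
(\pi\xi,\pi\xi)=|\ell(\xi)|^2+|\ell'(\xi)|^2\qquad\text{whenever }(\xi,\xi)=0 .
\end{equation}
If the entries of $\xi$ are multiaffine, this is a sum of four real multiaffine squares.

For vertices $\sigma\neq\tau$, let $I=\{m:\sigma_m=\tau_m\}$, a proper subset of $\{0,1,2,3\}$ containing $0$. Let $\xi_m$ be the restriction of $c_me^{\ci\theta_m}$ to $\phi_\sigma=\phi_\tau=0$ if $\sigma_m=1$, and the conjugate of this restriction otherwise. Since $|c_m|^2=1+\sin2\phi_0\cos2\delta_m$, we have $(\xi,\xi)=0$ by \eqref{eq:weights}. Writing $\mathbf 1_I$ for the indicator vector of $I$,
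\[
f_9=\re\left[e^{\ci(\phi_\sigma+\phi_\tau)}(\xi,\mathbf 1_I)+e^{\ci(\phi_\sigma-\phi_\tau)}(\xi,\mathbf 1_{I^c})\right],
\]
and so $\Delta_{\sigma\tau}(f_9)=|(\xi,\mathbf 1_I)|^2-|(\xi,\mathbf 1_{I^c})|^2$. The vectors $\mathbf 1_I$ and $\mathbf 1_{I^c}$ are orthogonal, with $(\mathbf 1_I,\mathbf 1_I)=-(\mathbf 1_{I^c},\mathbf 1_{I^c})>0$. Hence $\Delta_{\sigma\tau}(f_9)$ is a positive multiple of \eqref{eq:project} for the plane that they span.

For $x_0$ and $x_\sigma$, let $\zeta_m$ be the restriction of $e^{\ci\sigma_m\theta_m}$ to $\phi_\sigma=0$. Put $n_\pm=(e^{\pm\ci\sigma_m\delta_m})_m$ and $F_\pm=(\zeta,n_\pm)$. Then
\begin{equation}\label{eq:zerosigma}
f_9=\cos\phi_0\re\left(e^{\ci\phi_\sigma}F_+\right)+\sin\phi_0\re\left(e^{\ci\phi_\sigma}F_-\right),\qquad
\Delta_{0\sigma}(f_9)=\im\left(F_-\overline{F_+}\right).
\end{equation}
By \eqref{eq:weights}, the vectors $\zeta,n_+,n_-$ are isotropic and $(n_+,n_-)=\ci\rho_\sigma$. Take $\mathcal E=\spn(n_+,n_-)$ and write $\pi\zeta=z_+n_++z_-n_-$. Then $F_-=\ci\rho_\sigma z_+$ and $F_+=-\ci\rho_\sigma z_-$, so
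\[
\Delta_{0\sigma}(f_9)=-\rho_\sigma^2\im(z_+\overline{z_-})=\tfrac12\rho_\sigma\,(\pi\zeta,\pi\zeta).\qedhere
\]
\end{proof}

The entries of $\zeta$ are distinct characters, so each $\Delta_{0\sigma}(f_9)$ is nonzero. We now fix the vertex $o=(1,1,1)$ and keep the notation $\zeta$, $n_\pm$, $F_\pm$, $\mathcal E$ for $\sigma=o$. Thus $\phi_o=0$, and $\zeta_m=e^{\ci\theta_m}$ is a function of the seven remaining angles $\phi_\sigma$. We have $\Delta_{0o}(f_9)=H(\zeta)$ for a positive semidefinite Hermitian form $H$ with kernel $\mathcal E$. For $m\neq m'$ the characters $\zeta_m\overline{\zeta_{m'}}$ are distinct and nontrivial, so \eqref{eq:zerosigma} shows that
\begin{equation}\label{eq:offdiag}
\text{the coefficient of }\zeta_m\overline{\zeta_{m'}}\text{ in }H\text{ is }P_mP_{m'}\sin(\delta_m+\delta_{m'})\neq0 .
\end{equation}
Let $L$ be the plane of linear forms vanishing on $\mathcal E$. The numbers $e^{2\ci\delta_m}$ are distinct, so every nonzero form in $L$ involves at least three coordinates. Let $\ell_m\in L$ be a nonzero form that omits the $m$th coordinate.

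There is exactly one vertex $\sigma\neq o$ for which the three entries $\sigma_{m'}$ with $m'\in\{0,1,2,3\}\setminus\{m\}$ are equal, and we call it $\tau(m)$. These are the four odd vertices:
\[
\tau(0)=(-1,-1,-1),\quad\tau(1)=(-1,1,1),\quad\tau(2)=(1,-1,1),\quad\tau(3)=(1,1,-1).
\]
Put $\chi_0=e^{2\ci\phi_{\tau(0)}}$, and $\chi_m=e^{-2\ci\phi_{\tau(m)}}$ for $m=1,2,3$.

\begin{lem}\label{lem:vanishing}
A real multiaffine function that vanishes on the real zeros of $\Delta_{0o}(f_9)$ is the real part of a complex linear combination of the functions $\ell(\zeta)$ with $\ell\in L$ and the four functions $\chi_m\ell_m(\zeta)$.
\end{lem}

\begin{proof}
Let $\mathcal N\subset\R^7$ be the subspace where $\theta_0=\dots=\theta_3$, and choose points $\phi^\pm$ at which $\theta_m-\theta_0=\pm(\delta_m-\delta_0)$ for all $m$. On $\phi^\pm+\mathcal N$ the vector $\zeta$ is a multiple of $n_\pm$, so $\Delta_{0o}(f_9)$ vanishes there. Sort the multiaffine characters into classes by their restriction to $\mathcal N$. Distinct characters of $\mathcal N$ are linearly independent, so the part of the given function in each class vanishes at $\phi^+$ and $\phi^-$.

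Sign vectors $\eps$ and $\eps'$ lie in one class exactly when $(\eps-\eps')/2$ is a linear combination of the functions $y_m(\sigma)=(1-\sigma_m)/2$. A linear form with values in $\{0,\pm1\}$ on $\{0,1\}^3$ has coefficients in $\{0,\pm1\}$, with no two nonzero coefficients equal. Since $y_0=0$, it is $y_{m'}-y_m$ for some $m,m'\in\{0,1,2,3\}$. So the ratio of two characters in a class has the form $\zeta_m\overline{\zeta_{m'}}$. Now divide a class by one of its members. Any two of the resulting nontrivial ratios share their first or their second index, because their quotient has the same form. Hence all of them share the first index or all share the second. Up to complex conjugation, the class is therefore $\{\chi\zeta_m:m\in I\}$ for a character $\chi$ and a set $I$.

A nonzero combination $\chi\,\ell(\zeta)$ of these that vanishes at $\phi^\pm$ has $\ell\in L$, and so $|I|\geq3$. If $\sigma_m\neq\sigma_{m'}$ for some $m,m'\in I$, then $\chi$ cannot involve $\phi_\sigma$, since $\chi\zeta_m$ and $\chi\zeta_{m'}$ are both multiaffine. So either $\chi=1$, or $I$ omits one index $m$, $\chi=\chi_m$, and $\ell$ is a multiple of $\ell_m$.
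\end{proof}

For a set $T$ of three vertices other than $o$, a \emph{$T$-slice} is obtained by fixing the other four angles. Let $T_+$ be the set of even vertices other than $o$.

\begin{lem}\label{lem:slices}
Let $T_-$ be a set of three odd vertices.
\begin{itemize}
\item[(a)] On each $T_\pm$-slice, $(\re\zeta_0,\im\zeta_0,\dots,\re\zeta_3,\im\zeta_3)$ is a basis of the real multiaffine functions. Relative to the monomials, its orientations on $T_+$-slices and on $T_-$-slices are opposite.
\item[(b)] No nonzero real quadratic form on $\C^4/\mathcal E$ vanishes on $\zeta$ along a $T_+$-slice.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vectors $(\sigma_0,\dots,\sigma_3)$ with $\sigma\in T_\pm$ are three rows of a $4\times4$ Hadamard matrix. So the four columns and their negatives exhaust $\{\pm1\}^3$. Up to constant phases, the $\zeta_m$ and $\overline{\zeta_m}$ are thus the eight multiaffine characters on the slice. Changing a phase or permuting the $\zeta_m$ preserves the orientation, and conjugating one $\zeta_m$ reverses it. The orientation is therefore a fixed sign times $\prod_m\prod_{\sigma\in T_\pm}\sigma_m=\pm1$.

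(b) Write the form as $\re Q+H'$, where $Q$ is a complex quadratic form and $H'$ is a Hermitian form on $\C^4/\mathcal E$. Call the three angles $\omega_1,\omega_2,\omega_3$. Up to constants, $\theta_0=\omega_1+\omega_2+\omega_3$ and $\theta_m=2\omega_m-\theta_0$ for $m\geq1$. So the $\zeta_m^2$ and their conjugates are eight distinct characters involving three angles. For $m\neq m'$, the $\zeta_m\overline{\zeta_{m'}}$ are twelve distinct characters involving two angles. The remaining products involve at most one. If the form vanishes on the slice, then $H'$ is diagonal on $\C^4$ and $Q$ vanishes at the four unit vectors. Since $n_+$ is in the kernel of $H'$, we get $H'=0$. No nonzero form in $L$ omits two coordinates, so the unit vectors are pairwise independent in the plane $\C^4/\mathcal E$. Hence $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
The first claim is Lemma~\ref{lem:foursquares}. Suppose that $f_9^r$ has a definite representation. We apply Lemmas~\ref{lem:blocks} and~\ref{lem:normal} with $x_0,x_o$ in the roles of $x_1,x_2$, and obtain $G=G_{0o}$ with $GG^T=H(\zeta)I$. By Lemma~\ref{lem:vanishing},
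\[
X:=\begin{pmatrix}0&G\\G^T&0\end{pmatrix}=X_*(\zeta)+\sum_{m=0}^3X_m\big(\chi_m\ell_m(\zeta)\big),
\]
where $X_*$ and $X_m$ are $\R$-linear maps, on $\C^4/\mathcal E$ and on $\C$ respectively, whose values are real symmetric matrices of the same block shape. On a $T_+$-slice the $\chi_m$ are constant, and they can take any values of modulus one. So $X^2=H(\zeta)I$ and Lemma~\ref{lem:slices}(b) give
\[
\Big(X_*(\xi)+\sum_mX_m\big(\chi_m\ell_m(\xi)\big)\Big)^2=H(\xi)I\qquad\text{for all }\xi\in\C^4\text{ and all }|\chi_m|=1 .
\]
Changing the signs of the $\chi_m$ shows that values of different maps among $X_*,X_0,\dots,X_3$ anticommute. Varying $\chi_m$ then shows that $X_m(w)^2=|w|^2N_m$ for a constant matrix $N_m$. The $N_m$ are positive semidefinite and block diagonal. They commute with the values of all five maps, and hence with each other.

Choose a joint eigenspace $R_1\oplus R_2\subseteq\R^r\oplus\R^r$ of the $N_m$, with eigenvalues $\mu_m\geq0$. Both this space and its orthogonal complement are invariant under $X$. Since $X$ is generically invertible, $\dim R_1=\dim R_2>0$. On this space, $X_*(\xi)^2$ is the scalar $H(\xi)-\sum_m\mu_m|\ell_m(\xi)|^2$. So this Hermitian form is positive semidefinite, and $X_*$ vanishes on its kernel. Write it as $\sum_j|\lambda_j|^2$ with linearly independent $\lambda_j\in L$. In orthonormal bases, the restriction $R_2\to R_1$ of $G$ is then $E(s)$ for a Clifford system $E$, where $s\in\C^{k/2}=\R^k$ has the coordinates
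\[
\lambda_j(\zeta)\qquad\text{and}\qquad\sqrt{\mu_m}\,\chi_m\ell_m(\zeta)\ \text{ for }\mu_m>0 .
\]

Let any $x_\sigma$ with $\sigma\neq o$ play the role of $x_3$. Projecting $\alpha,\alpha'$ to $R_1$ and $\beta,\beta'$ to $R_2$ gives a solution of \eqref{eq:four} for $E(s)$. It meets the rank condition because $G_{0\sigma}$ is generically invertible. So Proposition~\ref{prop:sign} applies to $E$ on every generic slice on which $v=(a,b,c,d,s)$ has independent coefficient vectors.

By \eqref{eq:zerosigma}, the functions $a,b,c,d$ are, up to sign, the real and imaginary parts of $F_\pm$. The forms defining $F_\pm$ are independent on $\mathcal E$, and the forms occurring in $s$ span $L$ because $H$ has rank two. Together they span all linear forms on $\C^4$. By Lemma~\ref{lem:slices}(a), the coefficient vectors of $v$ are independent on $T_+$-slices. Therefore $k=4$, and $s$ has exactly two complex coordinates.

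If $\mu_m$ and $\mu_{m'}$ were both positive for some $m\neq m'$, then $H=\mu_m|\ell_m|^2+\mu_{m'}|\ell_{m'}|^2$ would have no term $\zeta_m\overline{\zeta_{m'}}$, contrary to \eqref{eq:offdiag}. So there is an index $m$ such that no $\chi_{m'}$ with $m'\neq m$ occurs in $s$. Let $T_-$ consist of the odd vertices other than $\tau(m)$, and take the $T_+$-slice and the $T_-$-slice through one generic point. The function $\chi_m$ has the same constant value on both. Hence $v=\Lambda(\zeta)$ on both, for one and the same $\R$-linear isomorphism $\Lambda:\C^4\to\R^8$. By Lemma~\ref{lem:slices}(a), $D_{T_+}(v)$ and $D_{T_-}(v)$ are nonzero and have opposite signs. But Proposition~\ref{prop:sign} expresses both signs in the same way through $E_1E_2^TE_3E_4^T$. This is a contradiction.
\end{proof}

\begin{remark}
Multiplying $f_5$ or $f_9$ by new variables gives counterexamples for every $n\geq5$, and counterexamples with four squares for every $n\geq9$. The old Rayleigh differences are multiplied by a square and the new ones are zero. A definite representation of a power of the product is definite at some real point, and substituting the values of the new variables at that point would give one for a power of $f_5$ or $f_9$.
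\end{remark}

\end{document}
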